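\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Zl}{\mathbb Z_\ell}
\newcommand{\M}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\n}{\mathfrak n}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
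\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The section conjecture for generic pointed curves]
{A short proof of the section conjecture\\ for generic pointed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k/\Q$ be finitely generated, $g\geq3$ and $n\geq1$.
Luo and Watanabe showed that the universal curve over $\M_{g,n/k}$
and its generic fiber have only the $n$ tautological section classes,
both profinite and geometrically pro-$\ell$.
We give a short proof by surface topology.
The problem reduces to $n=1$. There the pro-$\ell$ case follows from
three relations among mapping classes that push a handle around the
surface, and the profinite case from the fixed subgroups of a
hyperelliptic involution and of a product of two Dehn twists.
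The argument is the same in every genus. It uses neither weighted
completion nor Mochizuki's Hom theorem, and it yields Hain's
description of the rational points as a consequence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We give a short proof of the theorem of Luo and Watanabe \cite{LW}
that the generic pointed curve of genus at least three satisfies
Grothendieck's section conjecture.

A rational point of a curve splits the projection from its \'etale
fundamental group to the Galois group of the ground field.
For proper hyperbolic curves over finitely generated fields of
characteristic zero, the conjecture says that every splitting comes,
up to geometric conjugacy, from exactly one point.

Fix a finitely generated field $k/\Q$ and integers $g\geq3$, $n\geq1$.
Let $\cX\to\M=\M_{g,n/k}$ be the universal proper curve, with
tautological sections $s_1,\ldots,s_n$. Its generic fiber $X_K$ is a
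curve over $K=k(\M)$ with marked points $x_1,\ldots,x_n$.
The fundamental group $\Delta$ of a geometric fiber is the kernel
of two extensions,
\[
 1\to\Delta\to\pi_1(\cX)\to\pi_1(\M)\to1,
 \qquad
 1\to\Delta\to\pi_1(X_K)\to G_K\to1.
\]
Let $\Sec_{\M}(\Delta)$ and $\Sec_K(\Delta)$ be their sets of
continuous sections modulo $\Delta$-conjugacy. Pushing out to the
maximal pro-$\ell$ quotient $N$ of $\Delta$ gives
$\Sec_{\M}(N)$ and $\Sec_K(N)$.

\begin{theorem*}[Main theorem; Luo--Watanabe]
For every prime $\ell$, all arrows in the commutative diagram
\[
\begin{tikzcd}
 & \Sec_{\M}(\Delta) \arrow[r] \arrow[d,"\mathrm{res}"'] &
 \Sec_{\M}(N) \arrow[d,"\mathrm{res}"] \\
 X_K(K) \arrow[r] & \Sec_K(\Delta) \arrow[r] & \Sec_K(N)
\end{tikzcd}
\]
are bijective. Each of the five sets has exactly $n$ elements, one
for each marking. Thus $X_K/K$ satisfies the section conjecture.
\end{theorem*}

Hain determined $X_K(K)$ and proved a unipotent form of the conjecture
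for $g\geq5$ \cite{Hain}. Chen proved the analogue for discrete
mapping class groups \cite{Chen}.
The proof in \cite{LW} first classifies unipotent sections, using
weighted completion, Hain's results on the relative completion of the
mapping class group, and his nonabelian obstruction theory.
Genus three needs a separate result on the hyperelliptic locus.
A normalizer lemma then gives the pro-$\ell$ classification,
Mochizuki's Hom theorem \cite{Mochizuki} gives the profinite one, and
Hain's theorem identifies the rational points. The sequel \cite{LW2},
on powers of a fixed curve, also rests on Mochizuki's theorem.

None of these results is used below. Besides basic facts on
fundamental groups and mapping class groups, we need Labute's
presentation of the graded Lie algebra of a surface group, Weil's
theorem on Frobenius eigenvalues, and the Mordell--Weil--N\'eron theorem.

We keep two ideas from \cite{LW}: a section extends across the locus
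where markings collide, by Stix's specialization argument \cite{Stix},
and it can then be restricted to the diagonal. There this is done for
one fixed curve, to verify the openness hypothesis of Mochizuki's
theorem. Done over all of $\M_g$, it reduces the entire problem to
$n=1$. For $n=1$ a section gives an endomorphism $f$ of $N$ or
$\Delta$, and we must show that $f$ is inner.

In the pro-$\ell$ case, $f$ acts on homology as $0$ or $1$, and the
main task is to exclude $0$. We restrict the section to the
handle-pushing subgroup, which Mess and Chen--Salter used to study the
discrete Birman sequence \cite{CS}. On homology this restriction is a
scalar $\nu\in\Zl$. The relations of the subgroup force $\nu$ to be an
algebraic integer. If $f$ acts as $0$, a rotation of order $g-1$ forces
\[
 \nu=\frac1{g-1}-1,
\]
which is not an algebraic integer for $g\geq3$.
(Li, Litt, Salter and Srinivasan used the same rotation to obstruct
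abelianized sections \cite{LLSS}.) So $f$ acts as $1$, and a weight
argument in the manner of Nakamura \cite{Nakamura} shows that it is inner.

In the profinite case, we conjugate the section so that it fixes a
hyperelliptic involution. Then $f$ commutes with certain products of
two Dehn twists, each of which fixes only the powers of one generator
of $\Delta$. This determines $f$. For automorphisms, related rigidity
results were proved by Hoshi and Mochizuki through combinatorial
anabelian geometry \cite{HM}; our argument is a direct count of
intersections on finite covers. Since we use mapping classes of finite
order, we do not recover the extension to level covers that is
remarked on at the end of \cite{LW}.

Section~\ref{sec:conventions} rewrites sections as lifts.
Sections~\ref{sec:proell} and~\ref{sec:profinite} treat one marking.
Section~\ref{sec:descent} proves descent from the generic point, and
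Section~\ref{sec:main} deduces the main theorem.

\section{Fundamental groups and lifts}
\label{sec:conventions}

Throughout, $\Pi$ denotes either $\Delta$ or $N$, and homomorphisms of
profinite groups are continuous. We write $[x,y]=xyx^{-1}y^{-1}$ and
$\Ad_x(y)=xyx^{-1}$. Profinite and pro-$\ell$ completions of surface
groups of genus at least two are torsion-free and have trivial center
\cite[\S1]{MT}.

\subsection{Sections as lifts}
\label{subsec:lifts}

Put $G=\pi_1(\M_{g/k})$ and $A=\pi_1(\M_{g,1/k})$. The universal curve
$\M_{g,1}\to\M_g$ gives an exact sequence
\[
 1\longrightarrow\Delta\longrightarrow A\longrightarrow G
 \longrightarrow1,
\]
whose geometric part is the profinite completion of the Birman
sequence \cite{Oda}. Put $A_\Pi=A/\ker(\Delta\to\Pi)$.
If $Q$ is a profinite group with a homomorphism to $G$, a
\emph{lift} of $Q$ is a homomorphism $Q\to A_\Pi$ over $G$.
Conjugacy of lifts always means conjugacy by $\Pi$.

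Let $\cT\to\M_{g/k}$ be a family of curves over a connected normal
base. By the homotopy exact sequence, its total space has fundamental
group $A\times_G\pi_1(\cT)$. Hence sections of its extension with
kernel $\Pi$ are the same as lifts of $\pi_1(\cT)$.

Let $\cB$ be the $n$-fold fiber power of $\M_{g,1/k}$ over $\M_{g/k}$.
By induction on $n$, the same description gives
\[
 \pi_1(\cB)=A^{[n]}:=A\times_G\cdots\times_GA.
\]
The stack $\cB$ is smooth and connected, and contains $\M$ as a dense
open substack. Its generic point is $\Spec K$, because $g\geq3$.
We therefore have surjections
\begin{equation}\label{eq:surjections}
 G_K\twoheadrightarrow\pi_1(\M)\twoheadrightarrow A^{[n]}.
\end{equation}
The $j$th marking corresponds to the lift $\pr_j:A^{[n]}\to A\to A_\Pi$.

\subsection{One marking}

We call the quotient map $A\to A_\Pi$ the \emph{standard lift}.
An element of $A$, its image in $A_\Pi$, and its conjugation action on
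$\Pi$ are denoted by the same letter. Any lift $h$ of $A$ has the form
\[
 h(\gamma)=z(\gamma)\gamma,\qquad z(\gamma)\in\Pi,\qquad
 z(\gamma\gamma')=z(\gamma)\,\gamma(z(\gamma')).
\]
Its restriction $\Delta\to\Pi$ factors through an endomorphism $f$ of
$\Pi$, and
\begin{equation}\label{eq:equivariance}
 f\circ\gamma=h(\gamma)\circ f=\Ad_{z(\gamma)}\circ\gamma\circ f
 \qquad(\gamma\in A).
\end{equation}

\begin{lemma}\label{lem:inner}
If $f$ is inner, then $h$ is conjugate to the standard lift.
\end{lemma}

\begin{proof}
Conjugate $h$ so that $f$ is the identity. By \eqref{eq:equivariance},
each $z(\gamma)$ is then central in $\Pi$, hence trivial.
\end{proof}

Embed $\bar k$ in $\mathbb C$. Then $\Delta$ is the profinite
completion of $\Lambda=\pi_1^{\mathrm{top}}(S,o)$, where $S$ is a closed
oriented surface of genus $g$. We regard the mapping class group
$\Mod(S,o)$ as a subgroup of $\Aut(\Lambda)$. It contains $\Lambda$ as
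the group of inner automorphisms, with quotient $\Mod(S)$
\cite[Chs.~4 and~8]{FM}. The comparison homomorphism $\Mod(S,o)\to A$
extends $\Lambda\to\Delta$, and we use it to evaluate $h$ and $z$ on
mapping classes.

\section{Pro-\texorpdfstring{$\ell$}{ell} sections for one marking}
\label{sec:proell}

In this section $\Pi=N$, and we fix a lift $h$ of $A$, with $z$ and $f$
as above. Put $m=g-1\geq2$.

\subsection{Johnson homomorphisms}

Let $L^\bullet N$ be the closed lower central series, let
$\n=\bigoplus_{r\geq1}\n_r$ be its graded Lie algebra, and put
$H=\n_1=H_1(S,\Zl)$. By Labute's theorem (\cite{Labute}; see
\cite[(2.8)]{NTU} for the pro-$\ell$ form), each $\n_r$ is a finite free
$\Zl$-module, and $\n$ is presented by a symplectic basis
$a_0,b_0,\ldots,a_m,b_m$ of $H$ with the single relation
$\sum_{i=0}^m[a_i,b_i]=0$. In particular, $[u,w]\neq0$ for linearly
independent $u,w\in H$. Let $\Der_r\subseteq\Hom(H,\n_{r+1})$ be the
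module of derivations of $\n$ of degree $r$.

\begin{lemma}[Asada \cite{Asada}]\label{lem:ad}
The map $\ad:\n_r\to\Der_r$ is injective with torsion-free cokernel.
\end{lemma}

\begin{proof}
It suffices to show that $\n_r\to\Hom(H,\n_{r+1})$ is injective modulo
$\ell$, that is, that $\n/\ell\n$ has trivial center.
Let $\mathfrak f$ be the free Lie algebra over $\F_\ell$ on $b_0$ and
symbols $\partial^ja_i,\partial^jb_i$ with $1\leq i\leq m$, $j\geq0$.
Extend $\partial$ to a derivation by
$\partial b_0=-\sum_{i\geq1}[a_i,b_i]$. The presentation gives
$\n/\ell\n=\mathfrak f\rtimes\F_\ell a_0$, with $a_0$ acting as
$\partial$. Since $\partial$ is nonzero on $\mathfrak f^{\mathrm{ab}}$,
a central element lies in $\mathfrak f$, whose center is trivial.
\end{proof}

Let $J_r$ be the group of automorphisms of $N$ acting trivially on
$N/L^{r+1}N$. The Johnson homomorphism $\tau_r:J_r\to\Der_r$ sends
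$\phi$ to the derivation given on $H$ by
$x\mapsto\phi(x)x^{-1}\bmod L^{r+2}N$. We need only its formal
properties \cite{Johnson,Morita}: it is $\Aut(N)$-equivariant, its
kernel is $J_{r+1}$, and
\[
 \tau_{r+s}([\phi,\psi])=[\tau_r(\phi),\tau_s(\psi)],\qquad
 \tau_r(\Ad_x)=\ad_{\bar x}
\]
for $\phi\in J_r$, $\psi\in J_s$, and $x\in L^rN$ with class
$\bar x\in\n_r$.

\subsection{The handle-pushing subgroup}

Cut $S$ along a curve $c$ through $o$ into a one-holed torus $S_0$ and
a surface $S_1$ of genus $m$. Correspondingly $H=H_0\oplus W$.
Choose standard generators of the free group
$F=\pi_1^{\mathrm{top}}(S_1,o)$, with classes $a_1,b_1,\ldots,a_m,b_m$
in $W$ and intersection numbers $\langle a_i,b_i\rangle=1$.
The class of $c$, suitably oriented, is
\[
 \omega=\sum_{i=1}^m[a_i,b_i]\in\n_2.
\]
We have $[a_1,\omega]\neq0$. To see this, map $\n$ to the free Lie
algebra on $x,y$ by sending $a_1,b_0$ to $x$, sending $b_1,a_0$ to $y$,
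and killing the other generators.

Cap $S_1$ with a disk to obtain a closed surface $\bar S_1$.
The \emph{handle-pushing subgroup} is
\[
 P=\ker\bigl(\Mod(S_1)\to\Mod(\bar S_1)\bigr),
\]
where $\Mod(S_1)$ fixes $c$ pointwise and maps to $\Mod(S,o)$ by
extension by the identity. By Birman's theorem, $P$ is the fundamental
group of the unit tangent bundle of $\bar S_1$ \cite[\S4.2]{FM}.
Explicitly, each $p\in P$ acts on $\pi_1^{\mathrm{top}}(\bar S_1,o)$ as
conjugation by an element, whose homology class we denote by
$w(p)\in W$. This makes $P$ a central extension of
$\pi_1^{\mathrm{top}}(\bar S_1,o)$ by the group generated by the
boundary twist $T$, with Euler number $\pm(2m-2)$.
So if $p_i,q_i\in P$ lift the standard generators, then
\begin{equation}\label{eq:euler}
 t:=\prod_{i=1}^m[p_i,q_i]=T^{\pm(2m-2)}
 \quad\text{is central in }P.
\end{equation}
The element $t$ acts on $F$ as $\Ad_c^{\,d}$ for an integer $d$.

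For $p\in P$ and $w=w(p)$, the derivation $\tau_1(p)$ is given by
Johnson's formula \cite{Johnson}:
\begin{equation}\label{eq:Dw}
 \tau_1(p)=D_w,\qquad D_w|_{H_0}=0,\qquad
 D_w(y)=[w,y]-\langle w,y\rangle\omega\quad(y\in W).
\end{equation}
Indeed, $p$ is the identity on $S_0$. Its action on
$\pi_1^{\mathrm{top}}(\bar S_1,o)$ shows that
$\tau_1(p)(y)=[w,y]+\epsilon(y)\omega$ on $W$ for some linear form
$\epsilon$, already in the free Lie ring $\operatorname{gr}F$.
Since $p$ fixes $c$, in that ring we have
\[
 0=\tau_1(p)(\omega)
 =\Bigl[w+\sum_{i=1}^m\bigl(\epsilon(b_i)a_i-\epsilon(a_i)b_i\bigr),
   \ \omega\Bigr].
\]
This gives $\epsilon=-\langle w,-\rangle$. It also records that
$D_w\omega=0$.

\begin{lemma}[Integrality]\label{lem:integrality}
There is $\nu\in\Zl$ such that
\begin{equation}\label{eq:nu}
 \tau_1(h(p))=D_{w(p)}+\nu\ad_{w(p)}\qquad(p\in P),
\end{equation}
and $\nu$ is an algebraic integer.
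\end{lemma}

\begin{proof}
As $P$ acts trivially on $H$, the cocycle $z$ induces a
$\Mod(S_1)$-equivariant homomorphism $P\to H$. This kills $T$, by
\eqref{eq:euler} and because $H$ is torsion-free. It therefore factors
through $H_1(S_1,\Z)$. The group $\Mod(S_1)$ acts trivially on $H_0$
and through all of $\Sp_{2m}(\Z)$ on $W$. By Schur's lemma, the
homomorphism is $p\mapsto\nu w(p)$ for some $\nu\in\Zl$.
This proves \eqref{eq:nu}.

Now apply $h$ to the product in \eqref{eq:euler}.
We have $[D,\ad_u]=\ad_{Du}$ for any derivation $D$, and
$\sum_i(D_{a_i}b_i-D_{b_i}a_i)=(2-2m)\omega$ by \eqref{eq:Dw}. Hence
\[
 \tau_2(h(t))
 =\sum_{i=1}^m\bigl[D_{a_i}+\nu\ad_{a_i},\,D_{b_i}+\nu\ad_{b_i}\bigr]
 =\tau_2(t)+\mu\ad_\omega,
 \qquad \mu=\nu^2+(2-2m)\nu.
\]
Since $p_1$ commutes with $t$, we have $[D_{a_1},\tau_2(t)]=0$.
Also $D_{a_1}\omega=0$ and $\tau_2(t)(a_1)=d[\omega,a_1]$.
Since $h(p_1)$ commutes with $h(t)$, it follows that
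\[
 0=\bigl[D_{a_1}+\nu\ad_{a_1},\,\tau_2(t)+\mu\ad_\omega\bigr]
  =\nu(\mu+d)\ad_{[a_1,\omega]}.
\]
By Lemma~\ref{lem:ad}, $\nu$ is a root of the monic polynomial
$X\bigl(X^2+(2-2m)X+d\bigr)\in\Z[X]$.
\end{proof}

\subsection{The action on homology}

We compare Lemma~\ref{lem:integrality} with a relation coming from
a symmetry of $S$. The equation $\lambda^2=\lambda$ below is the
counterpart of Hain's bracket calculation \cite[\S10]{Hain}.

\begin{lemma}\label{lem:homology}
The endomorphism $f$ acts as the identity on $H$.
\end{lemma}

\begin{proof}
By \eqref{eq:equivariance}, the action of $f$ on $H$ commutes with
$\Sp_{2g}(\Z)$, so it is a scalar $\lambda\in\Zl$.
For $p\in P$ and $x\in N$, the same equation gives
$f\bigl(p(x)x^{-1}\bigr)=h(p)(f(x))\,f(x)^{-1}$. In $\n_2$ this reads
\[
 \lambda^2D_w=\lambda(D_w+\nu\ad_w)\quad\text{on }H,\qquad w=w(p).
\]
Take $w=a_1$. Evaluation on $H_0$ gives $\lambda\nu=0$, and evaluation
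at $a_2$ then gives $\lambda^2=\lambda$. It remains to exclude
$\lambda=0$.

View $S$ as a torus of revolution with $m$ handles attached, one of
them $S_0$, which are permuted cyclically by a rotation of order $m$.
Separate consecutive handles by meridians, also permuted by the
rotation, and let $c_1,c_2$ be the two meridians next to $S_0$.
The product of Dehn twists $p=T_{c_1}T_{c_2}^{-1}$ pushes $S_0$ once
around a meridian. Thus $p\in P$ and $w=w(p)=\pm[c_1]\neq0$.
Let $\rho\in\Mod(S,o)$ map to the rotation in $\Mod(S)$.
The product of the rotated copies of $p$ telescopes to $1$ in
$\Mod(S)$, so
\begin{equation}\label{eq:telescope}
 \prod_{i=0}^{m-1}\rho^ip\rho^{-i}\in\Lambda.
\end{equation}

Suppose that $\lambda=0$. Then
$\tau_1(h(x))=\tau_1(\Ad_{f(x)})=0$ for $x\in\Lambda$.
Since $h(\rho)$ and $\rho$ act identically on $\n$, applying
$\tau_1\circ h$ to \eqref{eq:telescope} gives
\[
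 \sum_{i=0}^{m-1}\rho^i(D_w+\nu\ad_w)\rho^{-i}=0.
\]
Evaluate at a nonzero $u\in H_0$, noting that $\rho w=w$.
The term $i=0$ contributes $\nu[w,u]$. For $0<i<m$, the class
$\rho^{-i}u$ is carried by another handle, so it lies in $W$ and is
orthogonal to $w$. By \eqref{eq:Dw}, such a term contributes
$(1+\nu)[w,u]$. Hence $m\nu+m-1=0$. But $\nu=\frac1m-1$ is not an
algebraic integer, contrary to Lemma~\ref{lem:integrality}.
\end{proof}

\subsection{Conjugacy to the standard lift}

\begin{proposition}\label{prop:proell}
Every lift $h:A\to A_N$ is conjugate to the standard lift.
\end{proposition}

\begin{proof}
The image of $A$ in $\GSp(H)$ contains $\Sp(H)$. Its multiplier is the
cyclotomic character of $k$, which has infinite image. If $\chi$ is a
value of infinite order, then $\chi^2$ is also a value, so some
$\gamma\in A$ acts on $H$ as the scalar $\chi$. It acts on $\Der_r$ as
$\chi^r$.

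By Lemma~\ref{lem:homology}, $f$ induces the identity on $\n$, so it is
an automorphism and lies in $J_1$. Suppose that $f\in J_r$.
By \eqref{eq:equivariance},
\[
 \Ad_{z(\gamma)}=f\circ(\gamma f^{-1}\gamma^{-1})\in J_r.
\]
Injectivity of $\ad$ in degrees below $r$ gives $z(\gamma)\in L^rN$.
Applying $\tau_r$, we find $(1-\chi^r)\tau_r(f)\in\ad(\n_r)$, and so
$\tau_r(f)\in\ad(\n_r)$ by Lemma~\ref{lem:ad}. Thus
$\Ad_{v_r}^{-1}\circ f\in J_{r+1}$ for some $v_r\in L^rN$.
Replace $h$ by $v_r^{-1}hv_r$ and repeat. The product $v_1v_2\cdots$
converges to an element $v\in N$, and the original $f$ equals $\Ad_v$.
Lemma~\ref{lem:inner} applies.
\end{proof}

\section{Profinite sections for one marking}
\label{sec:profinite}

We now take $\Pi=\Delta$. Realize $S$ as a regular hyperbolic $4g$-gon
with opposite sides identified, and let $o$ be the image of the
vertices. The half-turn of the polygon is a hyperelliptic involution
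$\iota$, with $2g+2$ fixed points including $o$. The sides become
$2g$ simple closed curves through $o$, each preserved by $\iota$.
They generate $\Lambda$ and give a basis of $H_1(S,\Z)$.

For a side $\xi$, let $\xi^+,\xi^-$ be the boundary curves of an
$\iota$-invariant annulus around $\xi$, and put
\[
 \phi_\xi=T_{\xi^+}T_{\xi^-}\in\Mod(S,o).
\]
This mapping class fixes $\xi\in\Lambda$. It commutes with $\iota$,
which preserves orientation and exchanges $\xi^+$ and $\xi^-$.

\subsection{Paths on finite covers}

The open characteristic subgroups $U$ of $\Delta$ contained in
$U_2=\ker(\Delta\to H_1(S,\F_2))$ form a basis of neighborhoods of $1$.
From now on in this section, $U$ is such a subgroup and
$(Y,\tilde o)\to(S,o)$ is the corresponding Galois cover.
A homeomorphism of $(S,o)$ has a unique lift to $(Y,\tilde o)$, which
we denote by the same letter.

\begin{lemma}\label{lem:path}
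Let $\phi$ be a homeomorphism of $(S,o)$ that fixes $v\in\Delta$.
Then $\phi$ fixes $v\tilde o$, and there is a path $\eta$ from
$\tilde o$ to $v\tilde o$ with $\phi\eta-\eta=0$ in $H_1(Y,\Z)$.
\end{lemma}

\begin{proof}
We have $\phi(v\tilde o)=\phi(v)\tilde o=v\tilde o$.
Choose $u\in U$ with $uv\in\Lambda$, and lift this loop to a path
$\eta$ starting at $\tilde o$. The cycle $\phi\eta-\eta$ is the class of
$\phi(uv)(uv)^{-1}=\phi(u)u^{-1}$, so it lies in
$(\phi-1)H_1(Y,\widehat\Z)$. The cokernel of $\phi-1$ on $H_1(Y,\Z)$ is
finitely generated, so it injects into its profinite completion.
The cycle therefore lies in $(\phi-1)H_1(Y,\Z)$, and preceding $\eta$
by a suitable loop makes it zero.
\end{proof}

\begin{lemma}\label{lem:crossing}
Let $\iota$ be an orientation-preserving involution of a closed
connected oriented surface, with at least three fixed points.
If a path $\eta$ joins two distinct fixed points, then
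$\iota\eta-\eta$ is nonzero in homology modulo $2$.
\end{lemma}

\begin{proof}
Join the initial point of $\eta$ to a third fixed point by a path
$\eta'$. Put both paths in general position, with no fixed points in
their interiors. Near a fixed point $\iota$ is a half-turn, so the
closed curves $\eta\cup\iota\eta$ and $\eta'\cup\iota\eta'$ cross once
at the common initial point. Their other crossings are exchanged in
pairs by $\iota$. Their intersection number is thus odd.
\end{proof}

\subsection{Two fixed subgroups}

Studying profinite Dehn twists on the homology of finite covers is a
known method; see for instance \cite{BZ}. The maximum principle in
part~(ii) is the one behind the injectivity of the Abel--Jacobi map of
a graph without bridges \cite{BN}.

\begin{lemma}\label{lem:fixed}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] The involution $\iota$ fixes no nontrivial element
of $\Delta$.
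\item[\textup{(ii)}] Every element of $\Delta$ fixed by $\phi_\xi$ lies
in $\xi^{\widehat\Z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Riemann--Hurwitz, $\iota$ has $2\chi(Y/\iota)-\chi(Y)$ fixed
points on $Y$. This number is positive, and it is divisible by $4$
because $Y\to S$ has even degree. If $\iota(v)=v$, then
Lemmas~\ref{lem:path} and~\ref{lem:crossing} give $v\tilde o=\tilde o$.
So $v$ lies in every $U$.

(ii) Suppose that $\phi_\xi(v)=v$. Let $e$ run through the components
of the preimage of $\xi^+\cup\xi^-$ in $Y$, and let $R$ run through the
regions into which they cut $Y$. No $e$ is null-homologous, as it
projects to a nonzero multiple of $[\xi]$. The lift of
$\phi_\xi^{[\Delta:U]}$ is a multitwist $\prod_eT_e^{m_e}$ with all
$m_e>0$. By Lemma~\ref{lem:path} and the Picard--Lefschetz formula,
there are a path $\eta$ from $\tilde o$ to $v\tilde o$ and integers
$\alpha_R$ such that
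\begin{equation}\label{eq:harmonic}
 \sum_em_e\langle\eta,e\rangle\,e
 =\partial\Bigl(\sum_R\alpha_RR\Bigr).
\end{equation}

Let $Z$ be the union of the closed regions on which $\alpha_R$ is
maximal, and suppose that $Z\neq Y$. Then $\partial Z$ has at least two
components, since no single $e$ bounds. With the boundary orientation,
each has positive coefficient on the right of \eqref{eq:harmonic}, and
hence positive intersection number with $\eta$. So
$\langle\eta,\partial Z\rangle\geq2$. This is impossible, because a
path enters and leaves $Z$ alternately.

Thus $\alpha_R$ is constant and every $\langle\eta,e\rangle$ is zero.
It follows that $\eta$ ends in the region in which it starts. That
region covers the annulus around $\xi$, so $v\in U\xi^{\Z}$.
This holds for every $U$.
\end{proof}

\subsection{Conjugacy to the standard lift}

We first normalize the image of $\iota$, by the fixed-point argument
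familiar from the real section conjecture \cite{Stix}.

\begin{proposition}\label{prop:profinite}
Every lift $h:A\to A$ is conjugate to the identity.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:proell} for all $\ell$, the endomorphism $f$
acts trivially on $\Delta^{\mathrm{ab}}$. By the case $\ell=2$, we may
conjugate $h$ so that the involution $\iota'=h(\iota)$ lies in
$U_2\iota$.

The subgroup $\Delta\rtimes\langle\iota\rangle$ of $A$ is the profinite
completion of $\Lambda\rtimes\langle\iota\rangle$, and it acts on each
cover $Y$. The element $\iota'$ has a fixed point $y\in Y$. Otherwise
$U\langle\iota'\rangle$ would be the profinite fundamental group of the
closed orientable surface $Y/\iota'$, which is torsion-free.

Join $\tilde o$ to $y$ by a path, and let $\eta$ be its projection to
$S$. On the cover belonging to $U_2$, the involutions $\iota'$ and
$\iota$ agree, so there $\iota$ fixes both endpoints of the path.
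Hence the loop $\iota\eta-\eta$ lifts to a loop on that cover, and it
vanishes in $H_1(S,\F_2)$. By Lemma~\ref{lem:crossing}, $\eta$ ends at
$o$. So $y=v\tilde o$ for some $v\in\Delta$. Then $v^{-1}\iota'v$ is a
lift of $\iota$ to $Y$ that fixes $\tilde o$, which means that
$v^{-1}\iota'v\in U\iota$. By compactness, a single $v$ has this last
property for all $U$. After conjugating $h$ by it, we have
$h(\iota)=\iota$.

Let $\xi$ be a side of the polygon. Since $\phi_\xi$ commutes with
$\iota$, so do $h(\phi_\xi)$ and
$z(\phi_\xi)=h(\phi_\xi)\phi_\xi^{-1}$.
Lemma~\ref{lem:fixed}(i) gives $z(\phi_\xi)=1$, so $f$ commutes with
$\phi_\xi$ by \eqref{eq:equivariance}. In particular, $\phi_\xi$ fixes
$f(\xi)$, and Lemma~\ref{lem:fixed}(ii) gives
$f(\xi)\in\xi^{\widehat\Z}$. As $f$ acts trivially on
$\Delta^{\mathrm{ab}}$, the exponent is $1$. The sides generate
$\Delta$, so $f$ is the identity, and Lemma~\ref{lem:inner} applies.
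\end{proof}

\section{Descent to the fiber power}
\label{sec:descent}

We show that lifts of $G_K$ are unramified on $\cB$. This is Stix's
specialization argument \cite[Prop.~91]{Stix} combined with purity, as
in \cite[\S7]{LW}. The proof below covers both choices of $\Pi$.

\begin{proposition}\label{prop:descent}
Every lift $\sigma:G_K\to A_\Pi$ factors through $\pi_1(\cB)=A^{[n]}$.
\end{proposition}

\begin{proof}
Level-$3$ structures give a connected finite \'etale cover $B\to\cB$
by a smooth variety. The kernel of $G_K\to\pi_1(\cB)$ equals that of
$G_{k(B)}\to\pi_1(B)$. By purity of the branch locus
\cite[Exp.~X, \S3]{SGA1}, it is topologically generated by the inertia
groups above the prime divisors of $B$. Let $I$ be one of them, $D$ its
decomposition group, and $\kappa$ the residue field. Then $\kappa$ is
finitely generated over $\Q$, $D/I=G_\kappa$, and
$I\cong\widehat\Z(1)$. We must show that $\sigma(I)=1$.

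The map $D\to G$ factors through $G_\kappa$. Thus
$\sigma(I)\subseteq\Pi$, and $\sigma$ induces a homomorphism
\[
 \sigma_D:D\longrightarrow A_\Pi\times_GG_\kappa
\]
over $G_\kappa$. The target is the fundamental group, with geometric
kernel $\Pi$, of the fiber of the universal curve over $\kappa$.
Let $U$ be an open characteristic subgroup of $\Pi$. The open subgroup
$U\sigma_D(D)$ surjects onto $G_\kappa$ and meets $\Pi$ in
$V=U\sigma(I)$. It corresponds to a smooth proper geometrically
connected curve over $\kappa$, and the $G_\kappa$-module
$V^{\mathrm{ab}}$ is the full or $\ell$-adic Tate module of its Jacobian.

The equivariant map $\widehat\Z(1)\to V^{\mathrm{ab}}$ induced by
$\sigma$ is zero. Indeed, fix a prime $p$, spread the Jacobian out over
a finitely generated subring of $\kappa$ containing $1/p$, and take a
closed point with residue field $\F_q$. Frobenius acts on $\Z_p(1)$ as
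$q$, whereas its eigenvalues on the $p$-adic Tate module have absolute
value $q^{1/2}$ by Weil's theorem.

The group $V/U$ is a quotient of $I$, hence abelian, so it must be
trivial. Therefore $\sigma(I)\subseteq U$ for every $U$.
\end{proof}

\section{Proof of the main theorem and consequences}
\label{sec:main}

Restriction to the diagonal now takes us from one marking to $n$.

\subsection{The section classes}

The first lemma is well known \cite[\S3]{MT}.

\begin{lemma}\label{lem:product}
The group $\Pi$ is not a direct product of two nontrivial closed
subgroups.
\end{lemma}

\begin{proof}
The function $\beta(U)=\dim\Hom(U,\F_\ell)$ is additive on direct
products, and it equals $2+(2g-2)[\Pi:U]$ for open $U\subseteq\Pi$.
Suppose that $\Pi=\Pi'\times\Pi''$, and choose open subgroups
$U'\subset\Pi'$ and $U''\subset\Pi''$ of indices $i,j>1$. The identity
\[
 \beta(U'\times U'')+\beta(\Pi'\times\Pi'')
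 =\beta(U'\times\Pi'')+\beta(\Pi'\times U'')
\]
gives $(i-1)(j-1)=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:classes}
For $\Pi=\Delta$ and for $\Pi=N$, each of $\Sec_{\M}(\Pi)$ and
$\Sec_K(\Pi)$ consists of the classes of the $n$ markings, and these
classes are distinct.
\end{theorem}

\begin{proof}
By \eqref{eq:surjections} and Proposition~\ref{prop:descent}, both sets
are the set of conjugacy classes of lifts $\sigma:A^{[n]}\to A_\Pi$.
By Propositions~\ref{prop:proell} and~\ref{prop:profinite}, we may
conjugate $\sigma$ so that its restriction to the diagonal
$A\subseteq A^{[n]}$ is the standard lift.

Let $\Pi_i\subseteq\Pi$ be the image of the $i$th factor of
$\Delta^n=\ker(A^{[n]}\to G)$. The groups $\Pi_i$ commute with one
another. They generate $\Pi$, since the diagonal of $\Delta^n$ already
maps onto it. The intersection of one with the product of the others is
central in $\Pi$, hence trivial. So
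$\Pi=\Pi_1\times\cdots\times\Pi_n$, and by Lemma~\ref{lem:product}
only one factor $\Pi_j$ is nontrivial. Then $\sigma$ factors through the
$j$th projection $A^{[n]}\to A$, and restriction to the diagonal shows
that $\sigma=\pr_j$. The lifts $\pr_1,\ldots,\pr_n$ have different
kernels, so no two are conjugate.
\end{proof}

\subsection{Rational points}

\begin{proof}[Proof of the main theorem]
The arrows of the square preserve the class of each marking, so they
are bijective by Theorem~\ref{thm:classes}. The same theorem shows that
$x_1,\ldots,x_n$ exhaust $\Sec_K(\Delta)$.

Injectivity of $X_K(K)\to\Sec_K(\Delta)$ follows by Grothendieck's
argument \cite[Ch.~7]{Stix}. If $x$ and $x'$ give the same class, then
the Kummer class of $x-x'\in\Jac(X_K)(K)$ vanishes, so $x-x'$ is
divisible by every positive integer. The group $\Jac(X_K)(K)$ is
finitely generated, because $K$ is finitely generated over $\Q$
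\cite{LN}. Hence $x-x'=0$ in the Jacobian, and $x=x'$.
\end{proof}

\begin{remark}
The equality $X_K(K)=\{x_1,\ldots,x_n\}$ of \cite[Thm.~1]{Hain} is thus
a consequence of the proof. The unpointed case follows as well.
Proposition~\ref{prop:descent} holds for $n=0$ with the same proof, so
a section over $k(\M_g)$ would give a lift $A\to G\to A_\Pi$ killing
$\Delta$. Propositions~\ref{prop:proell} and~\ref{prop:profinite}
exclude this for every $g\geq3$ and either choice of $\Pi$.
For $\Pi=\Delta$, compare \cite[Thm.~2]{Hain} and \cite{LLSS}.
\end{remark}

\end{document}
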